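\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
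\newtheorem{lem}[thm]{Lemma}

\title{On entropy decay for thermostated Kac models\\ without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles that undergo Kac-type binary collisions and interact with an Andersen thermostat. Detailed balance is not assumed, so the steady state of the particle system is in general unknown. For bounded measurable collision kernels, under a domination condition, we prove that the relative entropy with respect to this steady state decays exponentially, with rate and prefactor independent of $N$, if and only if the steady state of the kinetic equation is globally attracting and linearly stable. No smallness or convexity is required. In particular, stability of the kinetic equation implies Kac's conjecture of a uniform spectral gap. The result applies to the thermostated inelastic Maxwell gas in every dimension. Finally, we show that a global thermostat can destroy uniform entropy decay. This happens in the Kac model with exact rescaling of Cortez and Tossounian whenever the bath is colder than the gas, and the Poincar\'e constant of that model is then $O((\log N)^2/N)$.
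\end{abstract}

\section{Introduction}

\subsection{Kac's conjecture and thermostats}
In Kac's model \cite{Kac}, $N$ particles with real velocities collide in pairs at total rate $\lambda N$, and each collision rotates the two velocities by a uniform angle. When $N\to\infty$, the law of one particle solves a nonlinear equation of Boltzmann type. Kac proposed to study the approach to equilibrium at the level of the particles, with estimates that do not depend on $N$. His conjecture of a uniform spectral gap was proven in \cite{Jan,CCL}.

The $L^2$ norms of typical initial data grow exponentially with $N$, so a more useful quantity is the relative entropy $H(F|G)=\int\log(dF/dG)\,dF$. For Kac's model, the best constant in the entropy production inequality tends to zero, essentially like $1/N$ \cite{Vil,Ein,GWX}. Bonetto, Loss and Vaidyanathan \cite{BLV} showed that a Maxwellian thermostat acting on each particle produces entropy decay at a uniform rate. In all these results the equilibrium is explicit and reversible.

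\subsection{Steady states without detailed balance}\label{sec:ness}
If collisions dissipate energy, if the bath is not Maxwellian, or if the velocities are rescaled, there is in general no formula for the steady state. Uniform rates are then known in Wasserstein or Fourier-based distances, for models in which these distances contract \cite{Eva,CT}.

In the model of Cortez and Tossounian \cite{CT}, each velocity $v_i$ is replaced at rate $\mu>0$ by a centered Gaussian $w$ of variance $T>0$. All the velocities are then multiplied by
\begin{equation}\label{eq:alpha}
\big(NE/(NE-v_i^2+w^2)\big)^{1/2},
\end{equation}
so the system stays on the sphere of energy $NE$. They prove Wasserstein contraction for an averaged version of this rule. They leave open the equilibration in spectral gap and in relative entropy, suggest that Kac's conjecture may hold, and point to the unknown steady state as an obstacle. We address this question for a general class of collision models, and also for the rule \eqref{eq:alpha}.

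The idea of deducing uniform relaxation of the particles from stability of the limit equation is due to Mischler and Mouhot \cite{MM}. Stability is also known to give uniform-in-time bounds on the mean-field error \cite{DT,CH}. The closest results to ours concern reversible mean-field diffusions. Following a conjecture in \cite{DGPS}, uniform logarithmic Sobolev inequalities for their Gibbs measures have been derived from inequalities for the limiting free energy \cite{BBD,Mon,DGR}. For non-equilibrium diffusions, uniform inequalities are obtained in \cite{HKMR} under quantitative conditions on the drift. In our setting there is no Gibbs measure, no free energy and no gradient estimate, and the dynamics is not smoothing.

\subsection{The model}
Let $S$ be a complete separable metric space, $\gamma$ a probability measure on $S$, and $Q$ a Markov kernel on $S^2$ that commutes with the exchange of the two coordinates. Fix $\lambda\ge0$ and $\mu>0$. For $N\ge2$, the \emph{particle system} $\bV_t$ is the Markov process on $S^N$ with generator
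\[
L_N\phi(\bv)=\frac{2\lambda}{N-1}\sum_{i<j}\int[\phi(\bv^{ij})-\phi(\bv)]\,Q(v_i,v_j;dw,dw_*)+\mu\sum_i\int[\phi(\bv^i)-\phi(\bv)]\,\gamma(dw).
\]
Here $\bv^{ij}$ is $\bv$ with $(v_i,v_j)$ replaced by $(w,w_*)$, and $\bv^i$ is $\bv$ with $v_i$ replaced by $w$. The kernel $Q$ is only assumed measurable, and it may leave one or both particles unchanged. Thus bounded velocity-dependent collision rates and bounded one-body jump rates are included.

We write $P_t=e^{tL_N}$, and $FP_t$ for the law at time $t$ when the initial law is $F$. There is a unique invariant probability measure $\pi_N$, see Section \ref{sec:particle}. The limit equation is
\begin{equation}\label{eq:PDE}
\partial_tg_t=2\lambda(B_2[g_t,g_t]-g_t)+\mu(\gamma-g_t),\qquad g_0=g,
\end{equation}
where $B_2[\nu,\nu']$ is the first marginal of $(\nu\otimes\nu')Q$. Our standing assumption is that \eqref{eq:PDE} has a stationary probability solution $f$, and that for some $\Lambda<\infty$,
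\begin{equation}\label{eq:H}
f\le\Lambda\gamma\qquad\text{and}\qquad(\gamma\otimes\gamma)Q\le\Lambda\,\gamma\otimes\gamma.
\end{equation}
Write $\la\phi,\nu\ra=\int\phi\,d\nu$. The linearization of \eqref{eq:PDE} at $f$ acts on bounded test functions by
\[
\LL\phi(v)=2\lambda\la\phi,B_2[\delta_v,f]+B_2[f,\delta_v]\ra-(2\lambda+\mu)\phi(v).
\]

\subsection{Main results}
Our first result characterizes uniform entropy decay.

\begin{thm}[uniform entropy decay]\label{thm:main}
Under \eqref{eq:H}, the following are equivalent.
\begin{enumerate}
\item[(a)] We have $g_t\to f$ weakly whenever $H(g|f)<\infty$, and $\Var_f(e^{t\LL}\phi)\to0$ for every bounded Lipschitz function $\phi$.
\item[(b)] There are $C,c>0$ such that $H(g_t|f)\le Ce^{-ct}H(g|f)$ for all probability measures $g$ and all $t\ge0$.
\item[(c)] There are $C,c>0$ such that, for all $N\ge2$, all probability measures $F$ on $S^N$ and all $t\ge0$,
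\[
H(FP_t|\pi_N)\le Ce^{-ct}H(F|\pi_N).
\]
\end{enumerate}
When they hold, we also have, with constants independent of $N$,
\begin{gather}
\Var_{\pi_N}(P_t\phi)\le Ce^{-ct}\Var_{\pi_N}(\phi)\qquad\text{for all }\phi\in L^2(\pi_N),\label{eq:gap}\\
C^{-1}\big(1+H(F|f^{\otimes N})\big)\le1+H(F|\pi_N)\le C\big(1+H(F|f^{\otimes N})\big)\qquad\text{for all }F.\label{eq:compare}
\end{gather}
\end{thm}

Condition (a) is qualitative and involves only the limit equation. In (c), the law $F$ need not be symmetric or chaotic, and there is no additive error. By \eqref{eq:gap}, the spectrum of $L_N$ on mean-zero functions lies in $\{\operatorname{Re}z\le-c/2\}$, which is Kac's conjecture for these models. By \eqref{eq:compare}, both $H(\pi_N|f^{\otimes N})$ and $H(f^{\otimes N}|\pi_N)$ are bounded in $N$.

As an application, consider the \emph{inelastic Maxwell gas}. Here $S=\RR^d$, $\gamma$ is the centered Gaussian with covariance $TI$, and a collision maps $(v,v_*)$ to
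\begin{equation}\label{eq:inelastic}
\big(v-\beta((v-v_*)\cdot\omega)\omega,\ v_*+\beta((v-v_*)\cdot\omega)\omega\big),\qquad\beta=\tfrac{1+\alpha}2,
\end{equation}
where $\omega$ is uniform on the unit sphere and $\alpha$ is the restitution coefficient.

\begin{thm}[granular gas]\label{thm:granular}
For all $d\ge1$, $\alpha\in(0,1)$, $\lambda\ge0$ and $\mu,T>0$, the inelastic Maxwell gas satisfies \eqref{eq:H} and (a). Hence it satisfies (b), (c), \eqref{eq:gap} and \eqref{eq:compare}.
\end{thm}

The rule \eqref{eq:alpha} is outside the scope of Theorem \ref{thm:main}, because it lets one fast particle act strongly on all the others. Its kinetic equation contracts the Wasserstein distance for all $E$ and $T$ \cite{CT}, so one might expect the same conclusion. Our last result shows that this expectation is false. Define the entropy contraction coefficient and the Poincar\'e constant by
\[
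\eta_N(t)=\sup_{0<H(F|\pi_N)<\infty}\frac{H(FP_t|\pi_N)}{H(F|\pi_N)},\qquad
\Delta_N=\inf_{\Var_{\pi_N}(\phi)>0}\frac{-\la\phi L_N\phi,\pi_N\ra}{\Var_{\pi_N}(\phi)}.
\]

\begin{thm}[failure under rescaling]\label{thm:rescaling}
Let $L_N$ and $P_t$ now refer to the thermostated Kac model with the rescaling \eqref{eq:alpha}, and let $\pi_N$ be any invariant probability measure. If $T<E$, then for all $\lambda\ge0$ and $\mu>0$:
\begin{enumerate}
\item[(i)] $\lim_{N\to\infty}\eta_N(t)=1$ for every $t\ge0$;
\item[(ii)] $\Delta_N\le C(\log N)^2/N$ for all large $N$.
\end{enumerate}
\end{thm}

Thus the question of \cite{CT} has a negative answer for the relative entropy, whatever prefactor is allowed, and for the gap in its variational form $\Delta_N$. Since $L_N$ need not be self-adjoint, (ii) does not locate its spectrum.

\subsection{Plan of the paper}
The proof of Theorem \ref{thm:main} starts from the entropy relative to $f^{\otimes N}$, as in the method of Jabin and Wang \cite{JW} and its versions for jump processes \cite{LLN,LZ}. Stability makes this entropy decay up to an error of order one. To replace $f^{\otimes N}$ by $\pi_N$, we must compare these measures on arbitrarily rare events. In one direction we use a truncated entropy, which is still dissipated when the process is conditioned on a rare event. In the other we use reverse hypercontractivity, in the spirit of \cite{MOS}. Finally, we remove the additive error. Proving a defective inequality and then tightening it is a familiar strategy for logarithmic Sobolev inequalities \cite{Wan,DGR}; Lemma \ref{lem:tight} does the tightening for a general Markov semigroup.

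Section \ref{sec:PDE} treats the nonlinear equation and Theorem \ref{thm:granular}. Section \ref{sec:particle} treats the particle system and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:rescaling} is proven in Section \ref{sec:rescaling}. The Conclusion lists what remains open, and the Appendix contains two technical proofs.

\section{Analysis of the nonlinear equation}\label{sec:PDE}

\subsection{Preliminaries}
The constants $C,c>0$ depend only on the model and may change from line to line. They never depend on $N$ or on the initial law, and a dependence on time is shown by a subscript. We write $\|\nu\|=\sup_{|\phi|\le1}\la\phi,\nu\ra$. We use the \emph{entropy inequality}, that is, the formula $H(F|G)=\sup_\phi\{\la\phi,F\ra-\log\la e^\phi,G\ra\}$, and its consequence
\begin{equation}\label{eq:set}
F(A)\log(1/G(A))\le H(F|G)+\log2.
\end{equation}
We also use that
\begin{equation}\label{eq:subg}
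\EE e^{sX}\le e^{\sigma^2s^2/2}\text{ for all }s\in\RR\quad\Longrightarrow\quad\EE e^{X^2/(4\sigma^2)}\le\sqrt2.
\end{equation}

Let $\Psi(r)=r\log r-r+1$. For $K\in[2,\infty)$ put
\[
\Psi_K(r)=\sup_{z\le K}(rz-e^z+1)=\Psi(r\wedge e^K)+K(r-e^K)_+,
\]
and let $\Psi_\infty=\Psi$. Suppose that $rf$ is a probability measure, $|\psi|\le A$ and $\la\psi,f\ra=0$. Taking $z=\pm\psi/s$ gives, for $s>0$ and $K\ge A/s$,
\begin{equation}\label{eq:young}
|\la\psi r,f\ra|\le s\la\Psi_K(r),f\ra+\frac{e^{A/s}}{2s}\la\psi^2,f\ra.
\end{equation}
For any $|\psi|\le A$ and $\delta>0$, centering $\psi$ and choosing $s=\delta+(\Var_f(\psi)/H(g|f))^{1/2}$ yields
\begin{equation}\label{eq:bern}
|\la\psi,g-f\ra|\le\delta H(g|f)+2e^{2A/\delta}\big(\Var_f(\psi)H(g|f)\big)^{1/2}.
\end{equation}

We recall the Wild--McKean representation \cite{Wil,McK}. Starting from a root at time $t$, grow backwards a tree in which each branch splits at rate $2\lambda$ and is marked at rate $\mu$. Put independent states of law $g$ on the leaves at time $0$. Going forward, apply $Q$ at each branching and keep the first outgoing state, and draw a new state from $\gamma$ at each mark. Conditioning on the event nearest to the root shows that the law at the root solves \eqref{eq:PDE}. The solution is unique because $\|B_2[\nu,\nu']\|\le\|\nu\|\|\nu'\|$. Hence, for $|\phi|\le1$,
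\begin{equation}\label{eq:wild}
\la\phi,g_t\ra=\sum_{n\ge1}p_n(t)\la\phi_n^t,g^{\otimes n}\ra,\qquad p_n(t)=e^{-2\lambda t}(1-e^{-2\lambda t})^{n-1}.
\end{equation}
Here $\phi_n^t:S^n\to[-1,1]$ is the symmetrized expectation of $\phi$ at the root, given that there are $n$ leaves and given their states.

\subsection{Stability and entropy decay}
We first compare \eqref{eq:PDE} with its linearization.

\begin{lem}[linearization]\label{lem:lin}
For bounded $\phi$,
\begin{equation}\label{eq:lin}
|\la\phi,g_t-f\ra-\la e^{t\LL}\phi,g-f\ra|\le Ce^{Ct}\|\phi\|_\infty\|g-f\|^2.
\end{equation}
Moreover, (a) holds if for each bounded Lipschitz $\phi$ there is $\eps_\phi(t)\to0$ such that $\la\phi,g_t-f\ra^2\le\eps_\phi(t)H(g|f)$ for all $g$ of finite entropy.
\end{lem}

\begin{proof}
The difference $\nu_t=g_t-f$ solves
\[
\partial_t\nu_t=2\lambda(B_2[\nu_t,f]+B_2[f,\nu_t]+B_2[\nu_t,\nu_t])-(2\lambda+\mu)\nu_t.
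\]
Since $\|\nu_t\|\le2$, we get $\|\nu_t\|\le e^{Ct}\|\nu_0\|$, and Duhamel's formula gives \eqref{eq:lin}. In the second statement the weak convergence is clear. Let $\psi=e^{t\LL}\phi-\la e^{t\LL}\phi,f\ra$ and $g=(1+s\psi)f$, so that $H(g|f)\le s^2\Var_f(\psi)$. Letting $s\to0$ and using \eqref{eq:lin}, we find $\Var_f(\psi)\le\eps_\phi(t)$.
\end{proof}

The next lemma says that finitely many observables control the entropy. It does not assume stability, and it is proven in the Appendix.

\begin{lem}\label{lem:kinetic}
There are finitely many bounded Lipschitz functions $\phi_l$ such that $h(t)=H(g_t|f)$ satisfies, for all $g$,
\begin{equation}\label{eq:kinetic}
h(t)\le e^{-ct}h(0)+C\int_0^te^{-c(t-s)}\sum_l\la\phi_l,g_s-f\ra^2\,ds.
\end{equation}
\end{lem}

\begin{lem}[equilibration]\label{lem:ab}
Conditions (a) and (b) are both equivalent to
\begin{equation}\label{eq:TV}
\|g_t-f\|^2\le Ce^{-ct}H(g|f)\qquad\text{for all }g\text{ and }t\ge0.
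\end{equation}
\end{lem}

\begin{proof}
Pinsker's inequality shows that (b) implies \eqref{eq:TV}, which implies (a) by Lemma \ref{lem:lin}. Assume (a). From \eqref{eq:kinetic} we get $h(t)\le e^{-ct}h(0)+M$ for a constant $M>0$. With Pinsker's and Gr\"onwall's inequalities we also get $h(t)\le e^{Ct}h(0)$.

\emph{Step 1, small entropy.} Insert \eqref{eq:lin} in \eqref{eq:kinetic}, and apply \eqref{eq:bern} to $e^{s\LL}\phi_l$ with $\delta=2A$. This gives
\[
h(t)\le\Big(e^{-ct}+C\int_0^te^{-c(t-s)}\sum_l\Var_f(e^{s\LL}\phi_l)\,ds\Big)h(0)+C_th(0)^2.
\]
The bracket tends to $0$ as $t\to\infty$. So there are $t_0,\eta>0$ such that $h(t_0)\le h(0)/2$ whenever $h(0)\le\eta$. By iteration, (b) holds for such data.

\emph{Step 2, bounded entropy.} We claim that the solutions with $h(0)\le2M$ reach $\{H(\cdot|f)\le\eta\}$ in a bounded time. Otherwise there are data $g^n$, of entropy at most $2M$, whose solutions do not reach this set before time $n$. Their densities are uniformly integrable. Along a subsequence they converge weakly in $L^1(f)$ to some $g$ with $H(g|f)\le2M$. Their tensor powers also converge weakly in $L^1$, since they are uniformly integrable and converge on product test functions. By \eqref{eq:wild}, $\la\phi_l,g_s^n\ra\to\la\phi_l,g_s\ra$, and therefore
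\[
\limsup_nH(g_t^n|f)\le2Me^{-ct}+C\int_0^te^{-c(t-s)}\sum_l\la\phi_l,g_s-f\ra^2\,ds.
\]
By (a), this is less than $\eta$ for large $t$, a contradiction. Hence (b) holds when $h(0)\le2M$.

Finally, if $h(0)>2M$, then $h(t)\le2e^{-ct}h(0)$ until the right side equals $2M$. From that time on, the previous case applies.
\end{proof}

\subsection{The inelastic Maxwell gas}
We now check the hypotheses of Theorem \ref{thm:main} for the rule \eqref{eq:inelastic}.

\begin{proof}[Proof of Theorem \ref{thm:granular}]
For fixed $\omega$, the map \eqref{eq:inelastic} is linear, has determinant $-\alpha$, and does not increase the energy. Thus $(\gamma\otimes\gamma)Q\le\alpha^{-1}\gamma\otimes\gamma$.

\emph{Step 1, contraction.} This step is classical, compare \cite{BC}. Let $\Pi=\omega\omega^{\mathsf T}$ and $A=I-\beta\Pi$. If $X,X_*$ are i.i.d.\ and square integrable, then for fixed $\omega$,
\[
\EE|AX+\beta\Pi X_*|^2=\EE|X|^2-2\beta(1-\beta)\Var(\omega\cdot X)\le\EE|X|^2.
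\]
Taking for $X$ the difference in an optimal coupling, we see that $g\mapsto B_2[g,g]$ does not increase the Wasserstein distance $W_2$. Duhamel's formula, convexity of $W_2^2$ and Gr\"onwall's lemma give $W_2^2(g_t,g_t')\le e^{-\mu t}W_2^2(g,g')$. So there is a unique stationary solution $f$ of finite energy, and it attracts all solutions of finite energy.

\emph{Step 2, domination.} The solution starting from $\gamma$ is a mixture of centered Gaussians with covariance $T\Sigma$. The random matrix $\Sigma$ is computed along the tree: it equals $I$ at leaves and marks, and a collision produces
\[
\Sigma=A\Sigma_1A+\beta^2\Pi\Sigma_2\Pi.
\]
Since $A^2+\beta^2\Pi\le I$, we always have $\Sigma\le I$. Hence the solution is at most $z(t)\gamma$, where $z(t)=\EE(\det\Sigma)^{-1/2}$. We also have $\Sigma\ge(1-\beta)^{2n}I$, where $n$ counts the collisions on the root's line since its last mark, or since time $0$. This number is dominated by a Poisson variable, so $z$ is locally bounded. It is also dominated by a fixed geometric variable, so $\Sigma^{-1}$ is tight uniformly in $t$.

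The determinant formula for a rank-one update gives
\[
(\det\Sigma)^{-1/2}=(\det\Sigma_1)^{-1/2}\,\Xi,\qquad
\Xi=\big[(1-\beta)^2+\beta^2(\omega\cdot\Sigma_2\omega)(\omega\cdot\Sigma_1^{-1}\omega)\big]^{-1/2}\le\frac1{1-\beta}.
\]
If $u$ is a unit eigenvector for the least eigenvalue of $\Sigma_1$, then $\omega\cdot\Sigma_1^{-1}\omega\ge(\omega\cdot u)^2(\det\Sigma_1)^{-1/d}$. By tightness and bounded convergence, there is $\eta>0$, independent of $t$, such that $\EE[\Xi\,|\,\Sigma_1]\le1$ when $\det\Sigma_1\le\eta$. Therefore
\[
z'(t)\le2\lambda\eta^{-1/2}/(1-\beta)+\mu(1-z(t)).
\]
So $z$ is bounded, and letting $t\to\infty$ proves \eqref{eq:H}.

\emph{Step 3, stability.} Stationarity gives $f\ge\mu\gamma/(2\lambda+\mu)$, so $\log(df/d\gamma)$ is bounded. By the Holley--Stroock principle, $f$ satisfies a logarithmic Sobolev inequality. This implies $W_2^2(g,f)\le CH(g|f)$ for all $g$ \cite{OV,BGL}. For Lipschitz $\phi$, Step 1 now yields $\la\phi,g_t-f\ra^2\le C\operatorname{Lip}(\phi)^2e^{-\mu t}H(g|f)$, and Lemma \ref{lem:lin} gives (a).
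\end{proof}

\section{Particle system}\label{sec:particle}

We write $m=f^{\otimes N}$, $\pi=\pi_N$, and $\bar\bv=\frac1N\sum_i\delta_{v_i}$. The jump kernel of $L_N$ is denoted by $q(\bv,d\bv')$. During a unit of time, with probability $e^{-\lambda N}(1-e^{-\mu})^N$ there is no collision and every particle is thermostated. By \eqref{eq:H}, $P_1(\bv,\cdot)\ge e^{-CN}m$. Doeblin's theorem shows that $\pi$ exists and is unique, and that $\|FP_t-\pi\|\to0$ for fixed $N$. Also $H(m|\pi)<\infty$.

The following finite-time estimates are of a standard kind, compare \cite{GM}. We prove them in the Appendix.

\begin{lem}[finite-time estimates]\label{lem:tree}
Let $|\phi|\le1$ and $u_t(\bv)=\EE_\bv\la\phi,\bar\bV_t\ra$. Let $U_n(\bv)$ be the average of $\phi_n^t(v_{i_1},\dots,v_{i_n})$ over $i_1<\dots<i_n$. Then, uniformly in $\phi$ and $\bv$:
\begin{enumerate}
\item[(i)] $|u_t(\bv)-\sum_{n\le N}p_n(t)U_n(\bv)|\le C_t/N$;
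\item[(ii)] changing one coordinate changes $u_t$ by at most $2e^{2\lambda t}/N$;
\item[(iii)] $\EE_\bv\exp\big(s\sqrt N(\la\phi,\bar\bV_t\ra-u_t(\bv))\big)\le e^{C_ts^2}$ for all $s\in\RR$.
\end{enumerate}
In particular, if $\bV_0$ has law $g^{\otimes N}$, then $\la\phi,\bar\bV_t\ra\to\la\phi,g_t\ra$ in $L^2$ as $N\to\infty$.
\end{lem}

\subsection{Entropy relative to the product measure}
Let $\bV=(V^1,\dots,V^N)$ have law $F=\rho m$. Let $r_if$ be the conditional law of $V^i$ given $V^1,\dots,V^{i-1}$, and let $\rho_if$ be its conditional law given all the other coordinates. Define
\[
H_K(F)=\sum_i\EE_F\la\Psi_K(r_i),f\ra,\qquad J_K(F)=\sum_i\EE_F\la\Psi_K(\rho_i),f\ra.
\]
Jensen's inequality and the chain rule give $H_K\le J_K$ and $H_K(F)\le H_\infty(F)=H(F|m)$.

Since $f\ge\mu\gamma/(2\lambda+\mu)$, assumption \eqref{eq:H} shows that $(f\otimes f)Q$ has a bounded symmetric density $\kappa$ with respect to $f\otimes f$. Put $\bar\kappa(x)=\la\kappa(x,\cdot),f\ra$ and
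\[
k(x,y)=\lambda\big(\kappa(x,y)-\bar\kappa(x)-\bar\kappa(y)+1\big).
\]
Then $\la k(x,\cdot),f\ra=0$ for every $x$. Fix $b\ge1$ with $|k|\le b$, and set
\[
W(\bv)=\frac1{N-1}\sum_{i\ne j}k(v_i,v_j),\qquad D(\bv)=N\int\la k(y,\cdot),\bar\bv\ra^2f(dy).
\]

\begin{lem}[defect of invariance]\label{lem:W}
For bounded $\phi$ we have $\la L_N\phi,m\ra=\la W\phi,m\ra$. For $F\ll m$, $s>0$ and $K\ge b/s$,
\begin{equation}\label{eq:W}
|\EE_FW|\le sJ_K(F)+\frac{Ce^{b/s}}s(1+\EE_FD),\qquad\EE_FD\le C(1+H(F|m)).
\end{equation}
\end{lem}

\begin{proof}
The density of $mL_N$ with respect to $m$ is
\[
\frac\lambda{N-1}\sum_{i\ne j}(\kappa(v_i,v_j)-1)+\mu\sum_i\Big(\frac{d\gamma}{df}(v_i)-1\Big).
\]
Stationarity of $f$ reads $\mu(d\gamma/df-1)=-2\lambda(\bar\kappa-1)$, so this density is $W$.

Write $W=\sum_ia_i(v_i)$, where $a_i(y)=\frac1{N-1}\sum_{j\ne i}k(y,v_j)$. The function $a_i$ does not depend on $v_i$, is bounded by $b$, and has zero $f$-mean. Apply \eqref{eq:young} to $\EE_Fa_i(V^i)=\EE_F\la a_i\rho_i,f\ra$, and note that $\sum_i\la a_i^2,f\ra\le8(D+b^2)$. This proves the first bound. Hoeffding's lemma, \eqref{eq:subg} and Jensen's inequality in $y$ give $\la e^{D/(4b^2)},m\ra\le\sqrt2$. The second bound follows from the entropy inequality.
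\end{proof}

We need the entropy balance for conditioned versions of the process as well. Call a function \emph{regular} if it is bounded above and away from zero. Since $mq\le CNm$, the forward equation is a linear equation with bounded generator in $L^\infty(m)$. It preserves regular densities, which justifies the differentiations below.

Let $G$ have a regular density with respect to $m$. Fix $t>0$ and a regular function $h_t$ with $\la h_t,GP_t\ra=1$, and put $h_s=P_{t-s}h_t$. The \emph{tilted process} is obtained by weighting the process started from $G$ by $h_t(\bV_t)$. It is Markov, its marginals are $F_s=h_s\cdot GP_s$, and its jump kernel is $\theta_sq$, where $\theta_s(\bv,\bv')=h_s(\bv')/h_s(\bv)$. Direct differentiation gives
\begin{equation}\label{eq:cost}
\frac d{ds}\la\log h_s,F_s\ra=I_s:=\iint\Psi(\theta_s)\,F_s(d\bv)q(\bv,d\bv').
\end{equation}
The choice $h_t=1$ gives the original process, with $I_s=0$.

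\begin{lem}[entropy balance]\label{lem:balance}
Let $c_0=\mu/(12\Lambda)$. There is $C_0$ such that, for every tilted process and every finite $K\ge K_0:=\max(2,b/c_0)$,
\begin{equation}\label{eq:balance}
\frac d{ds}H(F_s|m)\le KI_s-c_0H_K(F_s)+C_0(1+\EE_{F_s}D).
\end{equation}
For the original process this also holds with $K=\infty$ and the first term omitted.
\end{lem}

\begin{proof}
Write $F_s=\rho m$ and $z=\log(\rho(\bv')/\rho(\bv))$. The derivative equals $\iint\theta_sz\,F_sq$. We have $\theta z\le K\Psi(\theta)+K(e^{z/K}-1)$, and $\iint(e^z-1)F_sq=\la L_N\rho,m\ra=\EE_{F_s}W$. Hence the derivative is at most
\[
KI_s+\EE_{F_s}W-\iint\big[e^z-1-K(e^{z/K}-1)\big]F_sq.
\]
The bracket is nonnegative. We may therefore discard the collisions and replace $\gamma$ by $f/\Lambda$. The integral is then at least
\[
\frac\mu\Lambda\sum_i\EE_{F_s}K\big(1-\la\rho_i^{1-1/K},f\ra\la\rho_i^{1/K},f\ra\big)\ge\frac\mu\Lambda\sum_i\EE_{F_s}\la\Theta(\rho_i),f\ra,
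\]
where $\Theta(r)=(K-1)r+1-Kr^{1-1/K}$, and we used $\la\rho_i^{1/K},f\ra\le1$. Now $\Theta(1)=\Theta'(1)=0$ and
\[
\Theta''(r)=(1-1/K)r^{-1-1/K}\ge(2er)^{-1}\ind_{r<e^K}.
\]
Thus $\Theta\ge\Psi_K/6$, and the integral is at least $2c_0J_K(F_s)$. Apply \eqref{eq:W} with parameter $c_0$, and use $J_K\ge H_K$. For the last statement, let $K\to\infty$.
\end{proof}

Estimates on $H(FP_t|m)$ obtained by integrating \eqref{eq:balance} extend to every $F$ of finite entropy. Indeed, truncation of its density gives regular approximations that converge in total variation and in entropy, and the entropy is lower semicontinuous. In particular, by \eqref{eq:W},
\begin{equation}\label{eq:growth}
H(FP_t|m)\le C_t(1+H(F|m)).
\end{equation}

\subsection{Upper estimates}
The next lemma is the point where stability is passed from the equation to the particles. Averaging successive conditional laws is a device from \cite{DE}. Here it is essential that the bound involves only $H_K$, because this is all that a tilted process dissipates in \eqref{eq:balance}.

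\begin{lem}[transfer of stability]\label{lem:transfer}
Assume \eqref{eq:TV}. For every $\delta>0$ there are $\tau>0$, a finite $K\ge K_0$ and a constant $C_\delta$ such that, for all $N$, $F\ll m$ and $|\phi|\le1$,
\[
N\,\EE_F\big(u_\tau(\bV)-\la\phi,f\ra\big)^2\le\delta H_K(F)+C_\delta.
\]
\end{lem}

\begin{proof}
\emph{Step 1, a random initial datum.} Put
\[
\eps_i=\la(r_i-e^K)_+,f\ra,\qquad\tilde r_i=r_i\wedge e^K+\eps_i,\qquad\nu_i=\tilde r_if.
\]
Then $\nu_i$ is a probability measure, $\nu_i\le e^{K+1}f$, and $\|\nu_i-r_if\|\le2\eps_i$. By convexity, $\Psi(\tilde r_i)-\Psi(r_i\wedge e^K)\le\eps_i\log\tilde r_i$, and the right side has nonpositive $f$-mean. Hence $H(\nu_i|f)+K\eps_i\le\la\Psi_K(r_i),f\ra$. Setting $g=\frac1N\sum_i\nu_i$ and $\bar\eps=\frac1N\sum_i\eps_i\le1$, we obtain
\begin{equation}\label{eq:gbar}
\EE_FH(g|f)\le\frac{H_K(F)}N,\qquad\EE_F\bar\eps^{\,2}\le\frac{H_K(F)}{KN}.
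\end{equation}

\emph{Step 2, replacing one particle at a time.} Fix $n\le N$, write $\phi_n=\phi_n^\tau$, and let $i_1<\dots<i_n$ be a uniformly chosen subset of $\{1,\dots,N\}$. Let $U^{(l)}$ be the average over these indices of
\[
\la\phi_n,\delta_{V^{i_1}}\otimes\dots\otimes\delta_{V^{i_l}}\otimes\nu_{i_{l+1}}\otimes\dots\otimes\nu_{i_n}\ra.
\]
Then $U^{(n)}=U_n(\bV)$. Comparing sampling with and without replacement gives $|U^{(0)}-\la\phi_n,g^{\otimes n}\ra|\le n^2/N$. The difference $U^{(l)}-U^{(l-1)}$ has $\delta_{V^{i_l}}-\nu_{i_l}$ in position $l$. Let $M_l$ be the same expression with $\delta_{V^{i_l}}-r_{i_l}f$ in that position. The sum over $l$ of the errors made is at most $2n\bar\eps$.

To estimate $M_l$, fix $i_{l+1},\dots,i_n$. Put $j=i_{l+1}-1$, with $j=N$ if $l=n$, and put $\nu=\nu_{i_{l+1}}\otimes\dots\otimes\nu_{i_n}$. The first $l$ indices form a uniform subset of $\{1,\dots,j\}$. Averaging over them gives $\int M(y)\nu(dy)$, where for $y\in S^{n-l}$,
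\[
M(y)=\sum_{i=l}^j\PP(i_l=i\,|\,i_{l+1},\dots,i_n)\big(\psi_i(y)-\EE_F[\psi_i(y)\,|\,V^1,\dots,V^{i-1}]\big).
\]
Here $\psi_i(y)$ is the average of $\phi_n(V^{i_1},\dots,V^{i_{l-1}},V^i,y)$ over $i_1<\dots<i_{l-1}<i$. For fixed $y$ this is a martingale sum with increments at most $2l/j$. By the Azuma--Hoeffding bound, \eqref{eq:subg} applies with $\sigma^2=4l^2/j$.

The measure $\nu$ depends on the same variables as $M$, but it is at most $e^{(K+1)(n-1)}f^{\otimes(n-l)}$. Jensen's inequality therefore gives
\[
\EE_F\int\frac{M(y)^2}{4\sigma^2}\,\nu(dy)\le\log\EE_F\int e^{M(y)^2/(4\sigma^2)}\nu(dy)\le(K+1)n\le2Kn.
\]
Moreover $l/j=\PP(i_1=1\,|\,i_{l+1},\dots,i_n)$, so the average of $l/j$ is $n/N$. It follows that $\EE_FM_l^2\le32Kn^3/N$. With \eqref{eq:gbar},
\[
\sqrt N\,\big\|U_n(\bV)-\la\phi_n,g^{\otimes n}\ra\big\|_{L^2(F)}\le7n^3\sqrt K+2n\sqrt{H_K(F)/K}.
\]

\emph{Step 3, conclusion.} Sum against the geometric weights $p_n(\tau)$, and note that $\sum_{n>N}p_n(\tau)\le C_\tau/N$. By \eqref{eq:wild} and Lemma \ref{lem:tree}(i),
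\[
N\,\EE_F\big(u_\tau(\bV)-\la\phi,g_\tau\ra\big)^2\le C_\tau\big(K+H_K(F)/K\big).
\]
By \eqref{eq:TV} and \eqref{eq:gbar}, $N\EE_F\la\phi,g_\tau-f\ra^2\le Ce^{-c\tau}H_K(F)$. Choose first $\tau$, and then $K$, large.
\end{proof}

\begin{lem}[upper estimates]\label{lem:upper}
Assume \eqref{eq:TV}. There are $C_1,c>0$ such that, for all $F$, all measurable $A$ and all $t\ge0$,
\begin{gather}
H(FP_t|m)\le C_1\big(1+e^{-ct}H(F|m)\big),\label{eq:defective}\\
mP_t(A)\le e^{1+t}m(A)^c.\label{eq:rare}
\end{gather}
\end{lem}

\begin{proof}
Fix $\tau$ and $K$ from Lemma \ref{lem:transfer} with $\delta=c_0/(4b^2C_0)$, and consider a tilted process. By \eqref{eq:cost}, the conditional law of $\bV_{s+\tau}$ given $\bV_s$ has mean entropy $\int_s^{s+\tau}I$ relative to $P_\tau(\bV_s,\cdot)$. Lemma \ref{lem:tree}(iii), \eqref{eq:subg} and the entropy inequality give, for $|\phi|\le1$,
\[
N\,\EE\big(\la\phi,\bar\bV_{s+\tau}\ra-u_\tau(\bV_s)\big)^2\le C\Big(1+\int_s^{s+\tau}I\Big).
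\]
Combine this with Lemma \ref{lem:transfer} for $\phi=k(y,\cdot)/b$, and integrate in $y$. We obtain
\begin{equation}\label{eq:delay}
C_0\EE_{F_{s+\tau}}D\le\frac{c_0}2H_K(F_s)+C\Big(1+\int_s^{s+\tau}I\Big).
\end{equation}

For the original process, \eqref{eq:balance} with $K=\infty$ and \eqref{eq:delay} show that $y(t)=H(FP_t|m)$ satisfies
\[
y'(t)\le-c_0y(t)+\frac{c_0}2y(t-\tau)+C_2,\qquad t\ge\tau.
\]
Choose $c>0$ with $c+\frac{c_0}2e^{c\tau}\le c_0$. Then $Be^{-ct}+2C_2/c_0$ is a supersolution for every $B\ge0$. By \eqref{eq:growth}, it dominates $y$ on $[0,\tau]$ if $B=C(1+y(0))$. Comparison on successive intervals of length $\tau$ proves \eqref{eq:defective}.

Now take a tilted process with $G=m$. By \eqref{eq:cost},
\[
\eta:=H(F_t|mP_t)=H(F_0|m)+\int_0^tI.
\]
For $s\le\tau\wedge t$, \eqref{eq:balance}, \eqref{eq:W} and Gr\"onwall's lemma give $\EE_{F_s}D\le C(1+\eta)$. For later times we use \eqref{eq:delay}. When \eqref{eq:balance} is integrated over $[0,t]$, the terms in $H_K$ then have a nonpositive sum, and we are left with
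\[
H(F_t|m)\le C(1+t+\eta).
\]
If $mP_t(A)>0$, take $h_t$ proportional to $\ind_A+\eps$ and let $\eps\to0$. The limit of $F_t$ is supported on $A$, so
\[
\log(1/m(A))\le C\big(1+t+\log(1/mP_t(A))\big).
\]
This is \eqref{eq:rare}.
\end{proof}

\subsection{Comparison with the steady state}
The estimate in the opposite direction does not need stability.

\begin{lem}[lower estimate]\label{lem:lower}
For all probability measures $F,F',G$ on $S^N$,
\[
H(G|F'P_1)\le H(F|F')+C\big(1+H(F|m)+H(G|m)\big).
\]
\end{lem}

\begin{proof}
Let $\phi$ be regular and $\eps\in(0,1/2]$. For $t\in[0,1]$ put
\[
u=P_t\phi,\qquad p=\eps(1-2t),\qquad\Gamma(t)=\frac1p\log\la u^p,m\ra,\qquad\rho=\frac{u^p}{\la u^p,m\ra}.
\]
The function $\Gamma$ extends continuously to $p=0$. Write $H=H(\rho m|m)$ and $J=J_\infty(\rho m)\ge H$, and let $z=\log(u(\bv')/u(\bv))$. For $p\ne0$, differentiation and Lemma \ref{lem:W} give
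\[
\Gamma'=-\frac{2\eps}{p^2}H+\frac1p\la W\rho,m\ra+\iint\rho(\bv)\Big[e^z-1-\frac{e^{pz}-1}p\Big]m(d\bv)q(\bv,d\bv').
\]
The bracket is nonnegative, because $(e^{pz}-1)/p$ increases with $p$. Again we discard the collisions and replace $\gamma$ by $f/\Lambda$. The remaining measure is symmetric in $(\bv,\bv')$, so the term containing $e^{pz}-1$ integrates to zero. For the other term, write $\rho'=\rho(\bv')=\rho e^{pz}$ and note that
\[
\rho(e^z-1)+\rho'(e^{-z}-1)=4\sqrt{\rho\rho'}\sinh\frac z2\,\sinh\frac{(1-p)z}2\ge\frac1{2p^2}(\rho'-\rho)\log\frac{\rho'}\rho.
\]
Here we used $\sinh(|z|/2)\ge|p|^{-1}\sinh(|pz|/2)$ and $\sinh((1-p)|z|/2)\ge|z|/4$. Also,
\[
\frac12\iint(\rho_i(y)-\rho_i(x))\log\frac{\rho_i(y)}{\rho_i(x)}\,f(dx)f(dy)=\la(\rho_i-1)\log\rho_i,f\ra\ge\la\Psi(\rho_i),f\ra.
\]
So the double integral in $\Gamma'$ is at least $6c_0J/p^2$. By \eqref{eq:W} with $s=c_0/|p|$, the middle term is at least $-c_0J/p^2-C(1+H)$. Altogether,
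\[
\Gamma'\ge(5c_0-2\eps-C\eps^2)J/p^2-C\ge-C
\]
for a small fixed $\eps$. Thus $\Gamma(1)\ge\Gamma(0)-C$.

The entropy inequality now gives
\begin{align*}
\la\log\phi,G\ra&\le\Gamma(0)+H(G|m)/\eps,\\
\Gamma(1)&\le\la\log P_1\phi,F\ra+H(F|m)/\eps,\\
\la\log P_1\phi,F\ra&\le H(F|F')+\log\la\phi,F'P_1\ra.
\end{align*}
Combining these bounds and taking the supremum of $\la\log\phi,G\ra-\log\la\phi,F'P_1\ra$ over $\phi$ proves the lemma.
\end{proof}

\begin{lem}[comparison]\label{lem:compare}
Assume \eqref{eq:TV}. Then \eqref{eq:compare} holds, and
\begin{equation}\label{eq:weakdecay}
H(FP_t|\pi)\le C\big(1+e^{-ct}H(F|\pi)\big),\qquad\sup_{H(F|\pi)\le L}\|FP_t-\pi\|\le\omega_L(t),
\end{equation}
where $\omega_L$ does not depend on $N$, and $\omega_L(t)\to0$ as $t\to\infty$ for every $L$.
\end{lem}

\begin{proof}
Let $M=8C_1+8$ and $\mathcal C=\{F:H(F|m)\le M\}$. Letting $t\to\infty$ in \eqref{eq:defective} with $F=m$ gives $H(\pi|m)\le C_1$, so $\pi\in\mathcal C$. Choose $t_1\ge1$ such that $H(FP_{t_1}|m)\le2C_1$ for all $F\in\mathcal C$.

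For $F\in\mathcal C$, write $FP_{t_1}=\rho m$. Lemma \ref{lem:lower}, with $G=m$ and $FP_{t_1-1}$ in both remaining places, gives $H(m|\rho m)\le C$. Since $\la(\log\rho)_+,m\ra\le1$, Markov's inequality shows that $\rho\ge2a$ on a set of $m$-measure at least $3/4$, for a constant $a\in(0,1/2]$.

Hence, for $F,F'\in\mathcal C$, the measures $FP_{t_1}$ and $F'P_{t_1}$ have a common part of mass $a$. After it is removed, each normalized remainder has density at most twice the original one. Its entropy is thus at most $2(2C_1+e^{-1}+\log2)\le M$, so it belongs to $\mathcal C$. By iteration,
\begin{equation}\label{eq:mix}
\|FP_t-\pi\|\le2(1-a)^{\lfloor t/t_1\rfloor},\qquad F\in\mathcal C.
\end{equation}

From \eqref{eq:rare} and \eqref{eq:mix} we get $\pi(A)\le e^{1+t}m(A)^c+Ce^{-ct}$ for all $t$. The choice $t=\frac c2\log(1/m(A))$ yields $\pi(A)\le Cm(A)^{c'}$, with $c'>0$. Applied to $A=\{d\pi/dm>x\}$, which has $m(A)\le1/x$, this gives $\la(d\pi/dm)^{c'/2},\pi\ra\le C$. By the entropy inequality,
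\[
H(F|m)\le H(F|\pi)+\Big\la\Big(\log\frac{d\pi}{dm}\Big)_+,F\Big\ra\le C(1+H(F|\pi)).
\]
Lemma \ref{lem:lower} with $F=F'=\pi$ gives $H(G|\pi)\le C(1+H(G|m))$. This proves \eqref{eq:compare}. Now \eqref{eq:weakdecay} follows from \eqref{eq:defective} and \eqref{eq:mix}.
\end{proof}

\subsection{Removing the additive error}
The following lemma holds for any Markov semigroup on a Polish space with an invariant probability measure $\pi$.

\begin{lem}[tightening]\label{lem:tight}
If \eqref{eq:weakdecay} holds, there is $t_0$, depending only on $C$, $c$ and $(\omega_L)$, such that $H(FP_{t_0}|\pi)\le\frac12H(F|\pi)$ for all $F$.
\end{lem}

\begin{proof}
Let $\eps=1/72$, and let $P^*$ denote the action of $P_{t_0}$ on densities with respect to $\pi$.

\emph{Step 1, sets.} We choose $t_0$ so that, for every set $A$ with $p=\pi(A)$,
\begin{equation}\label{eq:sets}
\int\Big(|P^*\ind_A-p|-\frac\eps2p^{1-\eps}\Big)_+d\pi\le\eps p.
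\end{equation}
We may assume $p>0$. Let $F=\pi(\cdot|A)$, so that $H(F|\pi)=\log(1/p)$. Suppose first that $p\le p_0$, where $p_0^{\eps/2}\le\eps/2$. The integrand vanishes outside $B=\{P^*\ind_A>p^{1-\eps/2}\}$, so the integral is at most $p\,FP_{t_0}(B)$. Since $\pi(B)\le p^{\eps/2}$, \eqref{eq:set} and \eqref{eq:weakdecay} give
\[
FP_{t_0}(B)\le\frac2\eps\Big(Ce^{-ct_0}+\frac{C+\log2}{\log(1/p_0)}\Big).
\]
This is at most $\eps$ for small $p_0$ and large $t_0$. For $p>p_0$, the integral is at most $p\|FP_{t_0}-\pi\|\le p\,\omega_{\log(1/p_0)}(t_0)$. Increasing $t_0$ proves \eqref{eq:sets}.

\emph{Step 2, functions.} Let $\Phi(x)=\Psi(1+x)$ for $x\ge0$, so that $\Phi'(x)=\log(1+x)$. Take $w\ge0$ with $\la w,\pi\ra\le1$, and put $p_s=\pi(w>s)\le2/(1+s)$. Split
\[
|P^*\ind_{w>s}-p_s|=a_s+a_s',\qquad a_s=|P^*\ind_{w>s}-p_s|\wedge\frac\eps2p_s^{1-\eps}.
\]
Then $a_s\le\eps(1+s)^{\eps-1}$ and $\la a_s,\pi\ra\le2p_s$, while $a_s'\le1$ and $\la a_s',\pi\ra\le\eps p_s$. The pointwise bounds imply $\Phi'(\int_0^sa)\le\eps\Phi'(s)$ and $\Phi'(\int_0^sa')\le\Phi'(s)$. We also have
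\[
\Phi\Big(\int_0^\infty a\Big)=\int_0^\infty\Phi'\Big(\int_0^sa\Big)a_s\,ds,\qquad\int_0^\infty\Phi'(s)p_s\,ds=\la\Phi(w),\pi\ra,
\]
and the first identity holds for $a'$ too. Thus $X=\int_0^\infty a$ and $X'=\int_0^\infty a'$ satisfy
\[
|P^*w-\la w,\pi\ra|\le X+X',\qquad\la\Phi(X)+\Phi(X'),\pi\ra\le3\eps\la\Phi(w),\pi\ra.
\]

For $F=\rho\pi$, apply this to $(\rho-1)_+$ and $(\rho-1)_-$, which have the same mean. Then $|P^*\rho-1|$ is bounded by the sum of the four resulting functions. We use the elementary inequalities
\[
\Phi(|r-1|)\le\Psi(r)\le3\Phi(|r-1|),\qquad\Phi(x_1+\dots+x_4)\le4\sum_j\Phi(x_j),
\]
the last of which follows from convexity and $\Phi(4x)\le16\Phi(x)$. They give $H(FP_{t_0}|\pi)\le36\eps H(F|\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:ab}, the equivalence reduces to that of \eqref{eq:TV} and (c).

Assume \eqref{eq:TV}. Lemmas \ref{lem:compare} and \ref{lem:tight} give \eqref{eq:compare}, and a time $t_0$, independent of $N$, in which the entropy is halved. Since $H(FP_t|\pi)$ is nonincreasing, (c) follows. Now take $F=(1+s\psi)\pi$ in (c), with $\psi$ bounded and centered, and let $s\to0$. This gives \eqref{eq:gap} for the adjoint of $P_t$, hence for $P_t$.

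Conversely, assume (c), and fix a halving time $t_0$. Apply Lemma \ref{lem:lower} with $F'=\pi$, $F=mP_{t_0}$ and $G=m$. By \eqref{eq:growth},
\[
H(m|\pi)\le\tfrac12H(m|\pi)+C.
\]
As $H(m|\pi)$ is finite, it is bounded in $N$. A second application, with $F=m$, gives
\begin{equation}\label{eq:tensor}
H(g^{\otimes N}|\pi)\le C(1+NH(g|f)).
\end{equation}

We next derive concentration for $\pi$, by a discrete form of Herbst's argument \cite{Led}. Let $|\phi|\le1$, $\psi(\bv)=\sqrt N\la\phi,\bar\bv\ra$, and $\Gamma(s)=s^{-1}\log\la e^{s\psi},\pi\ra$ for $s>0$. For every $F$,
\[
s\la P_{t_0}\psi,F\ra\le2H(FP_{t_0}|\pi)+s\Gamma(s/2)\le H(F|\pi)+s\Gamma(s/2).
\]
Optimizing over $F$ gives $\log\la e^{sP_{t_0}\psi},\pi\ra\le s\Gamma(s/2)$. Invariance of $\pi$ and Lemma \ref{lem:tree}(iii) then yield $\Gamma(s)\le Cs+\Gamma(s/2)$. By iteration, $\Gamma(s)\le2Cs+\la\psi,\pi\ra$. The same holds for $-\psi$, so the entropy inequality gives
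\[
\la\psi,F-\pi\ra^2\le CH(F|\pi)\qquad\text{for all }F.
\]
Use this for $F=m$ and for $F=g^{\otimes N}P_t$. By (c) and \eqref{eq:tensor},
\[
\big(\la u_t,g^{\otimes N}\ra-\la\phi,f\ra\big)^2\le C/N+Ce^{-ct}H(g|f).
\]
Letting $N\to\infty$ and taking the supremum over $\phi$ proves \eqref{eq:TV}.
\end{proof}

\section{The model with rescaling}\label{sec:rescaling}

We now consider Kac's collisions together with the thermostat of Section \ref{sec:ness}. By scaling velocities and time, we may assume $E=\mu=1$ and $T\in(0,1)$. The process is Feller on a compact sphere, so it has invariant probability measures. Let $\pi$ be one of them.

It is convenient to postpone the rescaling. Let $\bX_t\in\RR^N\setminus\{0\}$ undergo Kac's collisions, and let the thermostat replace a coordinate by $R_{t-}w$, where $R_t=|\bX_t|/\sqrt N$ and $w\sim\mathcal N(0,T)$. Then $\bV_t=\bX_t/R_t$ is exactly the process with the rule \eqref{eq:alpha}. Write $a_j(\mathbf x)=\frac1N\sum_ix_i^j$.

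The first lemma contains the mechanism behind Theorem \ref{thm:rescaling}. A particle that avoids all interactions for a time of order $\log N$ collects the excess energy $N(1-T)$, while the others become Maxwellian at temperature $T$. When it is finally thermostated, the rescaling heats them all at once.

\begin{lem}[a rare Maxwellian state]\label{lem:prepare}
There is a constant $L\ge1$ such that, for large $N$, the set
\[
\GG=\big\{\bv:\ a_8(\bv)\le L,\ \ |a_4(\bv)-3|+W_1(\bar\bv,\mathcal N(0,1))\le LN^{-1/2}\big\}
\]
satisfies $\pi(\GG)\ge N^{-L}$.
\end{lem}

\begin{proof}
Start from any point $\bv$ of the sphere. After relabeling, $v_1^2\ge1$. Choose $\bX_0$ as the positive multiple of $\bv$ with $(X_0^1)^2=(1-T)N$, so that $|\bX_0|\le N$. Let $\tau=2\log N/(1-\sqrt T)$. We condition on the event that particle $1$ has no interaction in $[0,\tau]$, which has probability $e^{-(2\lambda+1)\tau}$.

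Let $\bY_t$ collect the other coordinates, so that $R_t^2=1-T+|\bY_t|^2/N$. Let $\bZ_t$ use the same clocks, angles and samples $w$ as $\bY_t$, but with $R_t$ replaced by $1$. We start it from its invariant law $\mathcal N(0,T)^{\otimes(N-1)}$. If $\tilde R_t^2=1-T+|\bZ_t|^2/N$, then
\[
\EE(\tilde R_t-1)^2\le C/N,\qquad|R_t-\tilde R_t|\le|\bY_t-\bZ_t|/\sqrt N.
\]
Collisions are isometries, so $h(t)=\EE|\bY_t-\bZ_t|^2$ satisfies
\[
h'=-h+(N-1)T\,\EE(R_t-1)^2\le-(1-\sqrt T)h+C.
\]
Since $h(0)\le CN^2$, we get $h(\tau)\le C$.

We next require that the only event in $[\tau,\tau+1/N]$ be a thermostat interaction of particle $1$. This has probability $e^{-(\lambda+1)}/N$. The final state is $\bX=(R_\tau w,\bY_\tau)$. The vector $\bG=T^{-1/2}(w,\bZ_\tau)$ is standard Gaussian, and $\EE|T^{-1/2}\bX-\bG|^2\le C$. The point $\bV$ is the projection of $T^{-1/2}\bX$ onto the sphere, so
\[
|\bV-\bG|\le2|T^{-1/2}\bX-\bG|+\big||\bG|-\sqrt N\big|.
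\]
Thus, with conditional probability at least $1/2$, we have $|\bV-\bG|\le C$, $a_8(\bG)\le C$ and $|a_4(\bG)-3|+W_1(\bar\bG,\mathcal N(0,1))\le CN^{-1/2}$. On this event $a_8(\bV)\le C$, and the Cauchy--Schwarz inequality gives $|a_4(\bV)-a_4(\bG)|+W_1(\bar\bV,\bar\bG)\le CN^{-1/2}$. Hence $P_{\tau+1/N}(\bv,\GG)\ge N^{-L}$ for a large $L$. It remains to integrate against $\pi$.
\end{proof}

After a visit to $\GG$, the fourth moment records the time that has elapsed.

\begin{lem}[a macroscopic clock]\label{lem:clock}
Let $M(0)=3$ and $M'(t)=3(1-T)^2e^{(1-2T-\lambda/2)t}$. Uniformly in $\bv\in\GG$ and in $t$ in a bounded interval,
\[
\PP_\bv\big(|a_4(\bV_t)-M(t)|>N^{-2/5}\big)\to0.
\]
\end{lem}

\begin{proof}
Take $\bX_0=\bv$, and let $\mathcal A$ be the generator of $\bX_t$. After a collision of $(x,y)$, the sum of the fourth powers has mean $\frac34(x^2+y^2)^2$, and the sum of the eighth powers is at most $8(x^8+y^8)$. Therefore $\mathcal Aa_8\le Ca_8$, and
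\[
\mathcal Aa_2=(T-1)a_2,\qquad\mathcal Aa_4=-\Big(1+\frac\lambda2\Big)a_4+\Big(3T^2+\frac{3\lambda}2\Big)a_2^2+O(a_4/N).
\]
On bounded intervals $\EE a_8(\bX_t)$ is bounded, so the martingale parts of $a_2(\bX_t)$ and $a_4(\bX_t)$ have variance $O(1/N)$. By Doob's inequality, these two moments follow the corresponding differential equations up to errors of order $N^{-1/2}$ in probability. Hence $a_4(\bV_t)=a_4(\bX_t)/a_2(\bX_t)^2$ follows the solution of
\[
M'=(1-2T-\lambda/2)M+3T^2+3\lambda/2,\qquad M(0)=3,
\]
with the same precision. Since $M'(0)=3(1-T)^2$, this is the stated function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rescaling}]
\emph{Step 1, entropy.} Let $F=\pi(\cdot|\GG)$, so that $H(F|\pi)\le L\log N$. Fix $t$, let $n=\lfloor N^{1/3}\rfloor$, and put $t_j=t+j/n$ for $1\le j\le n$. Since $M'>0$, the sets
\[
A_j=\{|a_4-M(t_j)|\le N^{-2/5}\}
\]
are disjoint for large $N$. One of them has $\pi(A_j)\le1/n$, while $FP_{t_j}(A_j)\ge1/2$ by Lemma \ref{lem:clock}. By \eqref{eq:set},
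\[
H(FP_t|\pi)\ge H(FP_{t_j}|\pi)\ge\tfrac12\log n-\log2.
\]
Thus $\liminf_N\eta_N(t)\ge1/(6L)$ for every $t$. Since $\eta_N(kt)\le\eta_N(t)^k\le1$ for all integers $k\ge1$, part (i) follows.

\emph{Step 2, a statistic insensitive to rescaling.} Let $\xi=2\pi/|\log T|$, so that $T^{\mathrm i\xi/2}=-1$. Put $\chi(x)=|x|^{\mathrm i\xi}$, with $\chi(0)=0$, and $\zeta(\mathbf x)=\frac1N\sum_j\chi(x_j)$. The modulus $|\zeta|$ is invariant under dilations, so it changes by at most $4/N$ at any jump of $\bV_t$. The standard Gaussian mean of $\chi$ is $\zeta_0=2^{\mathrm i\xi/2}\Gamma(\frac{1+\mathrm i\xi}2)/\Gamma(\frac12)\ne0$, where $\Gamma$ is now Euler's function. We have
\[
\mathcal A\zeta=-R^{\mathrm i\xi}\zeta_0-\zeta+\lambda U,
\]
where $U$ is the average over pairs of the mean change of $\chi(x)+\chi(y)$ in a collision. This mean change is bounded, continuous off the axes, and has zero standard Gaussian mean. So $\zeta=\zeta_0+o(1)$ and $U=o(1)$ uniformly on $\GG$, as $N\to\infty$.

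Start from $\bX_0\in\GG$, and let $s,t\le1$. Each jump of $\bX$ changes $\zeta$ and $U$ by $O(1/N)$. Also $\EE|R_s^{\mathrm i\xi}-1|\le C\EE|R_s^2-1|\le Cs+o(1)$, by the proof of Lemma \ref{lem:clock}. Hence $\EE|\mathcal A\zeta(\bX_s)+2\zeta_0|\le Cs+o(1)$. The martingale part of $\zeta(\bX_t)$ has variance $O(1/N)$, and so
\[
\EE|\zeta(\bX_t)-(1-2t)\zeta_0|\le Ct^2+o(1).
\]
For a small fixed $t>0$ and large $N$, it follows that $|\zeta(\bV_t)|\le(1-t)|\zeta_0|$ with probability at least $1/2$.

Put $\eps=t|\zeta_0|/3$. By invariance of $\pi$ and Lemma \ref{lem:prepare}, both $\{|\zeta|\ge|\zeta_0|-\eps\}$ and $\{|\zeta|\le|\zeta_0|-3\eps\}$ have $\pi$-measure at least $N^{-L}/2$. For one choice of sign, $\psi=\pm(|\zeta|-|\zeta_0|+2\eps)$ therefore satisfies
\[
\pi(\psi>0)\le1/2,\qquad\pi(\psi\ge\eps)\ge N^{-L}/2.
\]

\emph{Step 3, a test function.} We use the argument by which a Poincar\'e inequality implies concentration \cite{Led}. Let $n=\lceil L\log N\rceil$, $\ell=\eps/(2n)$ and $p_j=\pi(\psi>j\ell)$. Since $p_0/p_n\le e^n$, some $j<n$ has $p_j\le e\,p_{j+1}$. Let $\phi=\min\{1,(\psi-j\ell)_+/\ell\}$. Then
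\[
\Var_\pi(\phi)\ge(1-p_j)\la\phi^2,\pi\ra\ge p_{j+1}/2.
\]
By invariance, $-\la\phi L_N\phi,\pi\ra$ is half the stationary rate of the squared jumps of $\phi$. A jump changes $\phi$ by at most $4/(N\ell)$, and only if one of its endpoints lies in $\{\psi>j\ell\}$. The total jump rate is the constant $(\lambda+1)N$, so both endpoints have law $\pi$. Consequently,
\[
-\la\phi L_N\phi,\pi\ra\le(\lambda+1)Np_j\Big(\frac4{N\ell}\Big)^2\le C\frac{(\log N)^2}N\Var_\pi(\phi).
\]
This proves (ii).
\end{proof}

\section*{Conclusion}

For bounded collision kernels with a local thermostat satisfying \eqref{eq:H}, uniform entropy decay of the particle system is equivalent to qualitative stability of the kinetic equation. No knowledge of the $N$-particle steady state is needed. Under exact rescaling with $T<E$, stability of the kinetic equation is no longer sufficient, because a single particle can displace the whole gas with a probability that is only polynomially small.

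Several questions are not settled here. For the exact rescaling, we do not treat $T\ge E$, and we do not determine the spectrum of the generator when $T<E$. We do not treat the averaged rescaling of \cite{CT}. In Theorem \ref{thm:main}, the rate is not explicit, and we do not know whether the prefactor in (c) can be taken equal to one. Unbounded collision rates, such as those of hard spheres, would require a substitute for the tree expansion in Lemma \ref{lem:transfer}.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:tree}}
Follow a uniformly chosen particle backwards from time $t$. Whenever a particle being followed collides with a new one, follow the new one as well, and record thermostat events as marks. When $n$ particles are being followed, new ones arrive at rate $2\lambda n(N-n)/(N-1)$, and collisions among them occur at rate $\lambda n(n-1)/(N-1)$.

We can therefore couple this exploration with the tree in \eqref{eq:wild} so that they separate at rate at most $6\lambda n^2/N$. The size of the tree has a finite second moment, so they separate with probability at most $C_t/N$. Given the tree and the absence of separation, the labels of the leaves are distinct and uniformly distributed, by symmetry. This proves (i).

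For (ii), run two systems with the same clocks and thermostat samples, and with the same collision outcome whenever the incoming states agree. The number of disagreeing particles is dominated by a branching process with splitting rate $2\lambda$, whose mean is $e^{2\lambda t}$.

For (iii), note that $u_{t-r}(\bV_r)$, $0\le r\le t$, is a martingale. It jumps at rate at most $(\lambda+\mu)N$, by at most $4e^{2\lambda t}/N$. If $|s|\le\sqrt N$, the jumps of $s\sqrt Nu_{t-r}(\bV_r)$ are bounded by $4e^{2\lambda t}$. On this range $e^x-1-x\le C_tx^2$, and the exponential martingale gives the bound. If $|s|>\sqrt N$, the exponent is at most $2|s|\sqrt N\le2s^2$.

Finally, under $g^{\otimes N}$ the mean of $\la\phi,\bar\bV_t\ra$ converges to $\la\phi,g_t\ra$, by (i) and \eqref{eq:wild}. Its variance is at most $C_t/N$, by (ii), (iii) and the Efron--Stein inequality. \qed

\subsection{Proof of Lemma \ref{lem:kinetic}}
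We use only Lemmas \ref{lem:tree}, \ref{lem:W} and \ref{lem:balance}, none of which assumes stability. Let $H(g|f)<\infty$ and $F=g^{\otimes N}$. Integrating \eqref{eq:balance} with $K=\infty$ gives
\[
H(FP_t|m)\le e^{-c_0t}NH(g|f)+C_0\int_0^te^{-c_0(t-s)}(1+\EE_{FP_s}D)\,ds.
\]
The left side is at least $N$ times the entropy of the one-particle marginal relative to $f$. Divide by $N$ and let $N\to\infty$. By Lemma \ref{lem:tree} and lower semicontinuity,
\begin{equation}\label{eq:limit}
h(t)\le e^{-c_0t}h(0)+C_0\int_0^te^{-c_0(t-s)}\mathcal D(g_s)\,ds,\qquad\mathcal D(g)=\int\la k(y,\cdot),g-f\ra^2f(dy).
\end{equation}

The set of functions bounded by $b$ is separable in $L^2(f)$, and its Lipschitz elements are dense in it. So, given $\eps>0$, there are finitely many Lipschitz functions $\phi_l$ with $|\phi_l|\le b$, and a measurable index $l(y)$, such that $\psi_y=k(y,\cdot)-\phi_{l(y)}$ satisfies $\int\Var_f(\psi_y)f(dy)\le\eps$. Multiply \eqref{eq:bern} by $|\la\psi_y,g-f\ra|\le4b$ and use Young's inequality. This gives
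\[
\la\psi_y,g-f\ra^2\le\big(8b\delta+4e^{8b/\delta}\Var_f(\psi_y)\big)H(g|f).
\]
Choosing first $\delta$, and then $\eps$, small, we obtain
\[
C_0\mathcal D(g)\le\frac{c_0}2H(g|f)+2C_0\sum_l\la\phi_l,g-f\ra^2.
\]
Let $y(t)\ge h(t)$ be the right side of the inequality in \eqref{eq:limit}. Then $y'\le-\frac{c_0}2y+2C_0\sum_l\la\phi_l,g_t-f\ra^2$, and integration gives \eqref{eq:kinetic}. \qed

\end{document}
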